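# Closed-form One-loop Electro-Weak Corrections to Three-jet Production and to Any Number of Like-helicity Gluons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the one-loop electro-weak amplitude for $e^+e^-\to q\bar q+n$ gluons of equal helicity in closed form, for every $n$, with exact dependence on $s$, $M_W$ and $M_Z$. The result is the coefficient of the tree-level colour structure for massless quarks, and includes factorisable and non-factorisable graphs. It consists of ${\cal O}(n^2)$ integrals, none with more than five propagators or three powers of the loop momentum. For $n=1$ it is the complete virtual correction to three-jet production. We use it to show that, above the $WW$ and $ZZ$ thresholds, the weak correction to the thrust distribution has a step at $T=(1+\beta)/2$, where $\beta$ is the boson velocity, and we give its height analytically.

## 1. Introduction

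Jet production in electron-positron annihilation is governed by QCD, but its use as a precision measurement of $\alpha_{\rm S}$ also requires Electro-Weak (EW) corrections. These reach the percent level at the $Z$ pole and grow with energy through Sudakov logarithms [1].

The two kinds of correction are understood to very different degrees. In QCD, one-loop amplitudes with Maximally Helicity Violating (MHV) configurations are known analytically for any number of gluons [2]. EW loops contain massive bosons and connect the leptons to the quarks, and they have been computed one multiplicity at a time. With $n$ gluons, the Feynman graphs contain $(n+4)$-point integrals of rank $n+2$.

The EW bosons, however, carry no colour, so the gluons affect the loop only through the quark propagator. When all gluons have the same helicity, this is enough to solve the problem for every $n$.

## 2. Multi-jet Events at Leptonic Colliders

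Carloni-Calame, Moretti, Piccinini and Ross [3] computed the full one-loop EW corrections to $e^+e^-\to q\bar qg$ numerically, extending the factorisable calculation of Ref. [4]. Denner, Dittmaier, Gehrmann and Kurz [5] completed the ${\cal O}(\alpha_{\rm S}\alpha^3)$ prediction by adding the $q\bar q\gamma$ and four-quark channels. Automated numerical calculations have since treated a vector boson with two or three jets [6]. An exact analytic result exists for the squared amplitude with an on-shell $Z$ and one gluon [7], where the pentagon graphs are absent. Beyond one loop, logarithmic approximations have been automated [8]. We know of no result with exact EW loops at arbitrary multiplicity.

We go beyond these calculations in two respects.

1. We give the one-loop EW amplitude for any number of like-helicity gluons, Eq. (4.1). It needs no integral of higher complexity than the rank-three pentagons already present for three jets.
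2. We show that the weak correction to the thrust distribution, found to be nearly flat in Ref. [3], is discontinuous in the zero-width limit. Eq. (4.9) gives the discontinuity.

Our starting points are the Berends-Giele gluon current [9] and the tree amplitude of Ref. [10]. The simplicity of massless propagators in self-dual fields goes back to Ref. [11]. Mahlon [12] found the doubly off-shell quark current with like-helicity gluons, with one spinor index contracted, and applied it to closed quark loops. Our Eq. (3.8) is a form of that current which can be iterated along an open line. The singularity behind the step is an anomalous threshold [13], which Passarino [14] located for the $e^+e^-\gamma$ final state. To our knowledge its effect on jet observables has not been derived.

The scope of the result is as follows. The external quark and its isospin partner are massless, which excludes left-handed $b$-quarks. For $n\ge2$ there are also graphs in which gluons leave a closed quark loop. They multiply colour traces, form a separate gauge-invariant set, and are not computed here. For $n=1$ no helicity or colour structure is missing. Real photon emission is a tree-level addition and is not discussed.

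Sect. 3 contains the calculation, Sect. 4 the results and Sect. 5 our conclusions. Auxiliary formulae are in the Appendix.

## 3. Calculation

### 3.1 Conventions

All momenta are outgoing, $\langle ij\rangle[ji]=2k_i\cdot k_j$, slashes are omitted, and $p^{-1}=p/p^2$. We use the Feynman gauge. A right-handed fermion line is replaced by its charge conjugate, which exchanges its ends and reverses the signs of its couplings. It therefore suffices to treat left-handed fields.

Let $a,b$ be the negative- and positive-helicity ends of the quark line, and $c,d$ those of the lepton line. The gluons $k_1,\dots,k_n$ have positive helicity. With $Q=-p_c-p_d$ and $s=Q^2$, define

$$K_j=p_a+k_1+\dots+k_j,\qquad \bar K_j=Q-K_j\qquad(0\le j\le n),\tag{3.1}$$

$$\varepsilon^\mu=\langle c|\gamma^\mu|d],\qquad {\cal T}=\langle a|\varepsilon Q|a\rangle=2\langle ac\rangle^2[dc].\tag{3.2}$$

We write the amplitude as

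$$A=-(\sqrt2g_{\rm S})^n\sum_{\rm perms}T^{A_1}\cdots T^{A_n}\,\frac{{\cal M}}{\langle a1\rangle\langle12\rangle\cdots\langle nb\rangle}.\tag{3.3}$$

The neutral vertices are $ig_f^V\gamma^\mu$, with $g_f^\gamma=e\,e_f$ and $g_f^Z=e(I_f^3-e_fs_W^2)/(s_Wc_W)$. The squared $W$ coupling is $w_f=e^2/(2s_W^2)$ for doublets and zero for singlets. At tree level ${\cal M}=\kappa_q{\cal T}$, where

$$\kappa_f=\sum_{V=\gamma,Z}\frac{g_e^Vg_f^V}{s-M_V^2}.\tag{3.4}$$

A small photon mass regulates the soft and collinear singularities.

### 3.2 The quark line

Take $p_a$ as the reference momentum of every gluon. With the colour matrices and powers of $\sqrt2g_{\rm S}$ removed, the current of gluons $i+1,\dots,j$ is [9]

$$J_{ij}^\mu=\tfrac12\phi_{ij}\langle a|\gamma^\mu(K_j-K_i)|a\rangle,\qquad \phi_{ij}=\frac1{\langle a,i+1\rangle\langle i+1,i+2\rangle\cdots\langle ja\rangle}.\tag{3.5}$$

Its signs are verified in the Appendix. The Fierz identity gives $J_{ij}|\eta]=-\phi_{ij}|a\rangle\langle a|K_j-K_i|\eta]$. In particular $\langle a|J_{ij}=0$, so no gluon is emitted between $a$ and the first colourless vertex.

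Consider the stretch of quark line between two colourless vertices. Let $\ell_j$ be its momentum at a point which has gluons $1,\dots,j$ on the side of $a$, so that $\ell_j-\ell_{j-1}=k_j$. The sum over all emissions from this stretch is the inverse of the upper triangular matrix $X_{ij}=\ell_i\delta_{ij}+J_{ij}$.

We call a sequence of $2\times2$ spinor matrices ${\cal G}_0,\dots,{\cal G}_n$ *matched* if

$${\cal G}_{m-1}|m\rangle={\cal G}_m|m\rangle\quad(1\le m\le n),\qquad {\cal G}_n|b\rangle=0.$$

To such a sequence we associate the wave function $P_j{\cal G}_j|a\rangle$, where $P_j=1/(\langle a,j+1\rangle\cdots\langle nb\rangle)$ and the label $n+1$ stands for $b$.

Now $\phi_{ij}P_j=P_i\Delta_j$, where by the Schouten identity

$$\Delta_j=\frac{\langle j,j+1\rangle}{\langle ja\rangle\langle a,j+1\rangle},\qquad \Delta_j|a\rangle=\frac{|j+1\rangle}{\langle a,j+1\rangle}-\frac{|j\rangle}{\langle aj\rangle}.$$

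For a matched sequence the following sum therefore telescopes:

$$\sum_{j=m}^n\Delta_j{\cal G}_j|a\rangle=-\frac{{\cal G}_m|m\rangle}{\langle am\rangle}.\tag{3.6}$$

Writing $K_j-K_i=\sum_{m=i+1}^jk_m$ and using (3.6), we find that $X$ acts as

$$(X{\cal G})_j=\ell_j{\cal G}_j+\sum_{m>j}[m|{\cal G}_m|m\rangle.\tag{3.7}$$

Here and below, sums over gluons end at $n$.

For any matched sequence ${\cal F}$, the solution of $X{\cal G}={\cal F}$ is again matched and equals

$$({\sf S}{\cal F})_j=\ell_j^{-1}{\cal F}_j-\ell_j\sum_{m>j}N_m[m|\ell_m{\cal F}_m|m\rangle,\qquad N_m=\frac1{\ell_{m-1}^2\ell_m^2}.\tag{3.8}$$

To prove this, put ${\cal G}={\sf S}{\cal F}$ and call the sum in (3.8) $C_j$. The identity $\ell_{m-1}^{-1}-\ell_m^{-1}=N_m\ell_mk_m\ell_m$ shows that ${\cal G}$ is matched. Since $[m|\ell_m|m\rangle=\ell_m^2-\ell_{m-1}^2$, we have

$$[m|{\cal G}_m|m\rangle=\ell_{m-1}^2C_{m-1}-\ell_m^2C_m.$$

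The sum in (3.7) is then $\ell_j^2C_j$, while $\ell_j{\cal G}_j={\cal F}_j-\ell_j^2C_j$. Hence $X{\cal G}={\cal F}$.

The sequence $\bar K_j$ is matched, and (3.7) annihilates it when $\ell_j=-\bar K_j$. As $P_n\bar K_n|a\rangle=-|b]$, it is minus the dressed wave function of $b$. Multiplication by a vertex preserves matching. A quark line with colourless vertices $V_1,\dots,V_r$, counted from $a$, thus contributes

$$\langle a|V_1\,({\sf S}V_2\,{\sf S}V_3\cdots{\sf S}V_r\bar K)_0|a\rangle\tag{3.9}$$

to ${\cal M}$, each ${\sf S}$ being built from the momenta of its own stretch. Whatever $n$ is, each quark propagator of the two-jet graph is replaced by at most two.

Lorentz indices are contracted with the Fierz relations

$$[m|\ell\gamma^\mu\bar K|m\rangle\,\gamma_\mu|\eta]=2\ell k_m\bar K|\eta],\qquad \langle a|\gamma^\mu q|a\rangle\,\gamma_\mu|\eta]=-2|a\rangle\langle a|q|\eta].\tag{3.10}$$

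From now on $q$ is the boson momentum leaving the vertex next to $a$, and

$$\ell_j=q+K_j,\qquad \ell'_j=q-\bar K_j,\qquad \int_q=\int\frac{d^4q}{i\pi^2},$$

$$D_1=\frac1{q^2-M_1^2},\qquad D_2=\frac1{(q+Q)^2-M_2^2}.$$

The factor $N'_m$ is $N_m$ with primed momenta. Graphs with a single mass have $M_1=M_2=M$. Each loop integral below is multiplied by $1/(16\pi^2)$ and by the couplings displayed in Eq. (4.1).

### 3.3 Graphs with two bosons

For two vertices, Eq. (3.9) gives

$$H^{\mu\nu}=\frac{\langle a|\gamma^\mu\ell_0\gamma^\nu Q|a\rangle}{\ell_0^2}-\langle a|\gamma^\mu q|a\rangle\sum_mN_m[m|\ell_m\gamma^\nu\bar K_m|m\rangle.\tag{3.11}$$

The relation $[m|\ell_m(q+Q)\bar K_m|m\rangle=\ell_m^2\bar K_{m-1}^2-\ell_{m-1}^2\bar K_m^2$ makes the sum telescope upon contraction with $(q+Q)_\nu$. This yields the Ward identities

$$q_\mu H^{\mu\nu}=(q+Q)_\mu H^{\nu\mu}=\langle a|\gamma^\nu Q|a\rangle.\tag{3.12}$$

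In the non-factorisable graphs the bosons end on the lepton line in either order:

$$L^A_{\mu\nu}=\langle c|\gamma_\mu(p_c-q)^{-1}\gamma_\nu|d],\qquad L^B_{\mu\nu}=\langle c|\gamma_\nu(q-p_d)^{-1}\gamma_\mu|d].$$

The integrals ${\cal B}_{A,B}=\int_qD_1D_2H^{\mu\nu}L^{A,B}_{\mu\nu}$ become, by (3.10),

$${\cal B}_A=4\int_q\frac{D_1D_2}{(q-p_c)^2}\Big[\frac{\ell_0\cdot(p_c-q)}{\ell_0^2}\,{\cal T}-\langle ac\rangle\sum_mN_m\langle a|q(p_c-q)\ell_mk_m\bar K_m|d]\Big],\tag{3.13}$$

$${\cal B}_B=4\int_q\frac{D_1D_2}{(q-p_d)^2}\Big[\frac{\langle a|(q-p_d)Q|a\rangle\langle c|\ell_0|d]}{\ell_0^2}+\langle a|q|d]\sum_mN_m\langle c|\ell_mk_m\bar K_m(q-p_d)|a\rangle\Big].\tag{3.14}$$

The $WW\gamma$ and $WWZ$ vertices, contracted with $\varepsilon$, are proportional to $\Gamma_{\mu\nu}-q_\mu\varepsilon_\nu-\varepsilon_\mu(q+Q)_\nu$, where

$$\Gamma_{\mu\nu}=2q\cdot\varepsilon\,g_{\mu\nu}+2\varepsilon_\mu Q_\nu-2Q_\mu\varepsilon_\nu.$$

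By (3.12), the corresponding graph is $\int_qD_1D_2\,(2{\cal T}-\Gamma_{\mu\nu}H^{\mu\nu})$. We subtract from it the two-jet form factor times ${\cal T}$. The remainder is

$$\begin{aligned}{\cal W}={}&[w(\bar K_0^2)-w(0)]\,{\cal T}+2\sum_m\int_qD_1D_2N_m\Big\{2q\cdot\varepsilon\,\langle a|\ell_mk_m\bar K_mq|a\rangle\\&+\langle a|\varepsilon q|a\rangle[m|\ell_mQ\bar K_m|m\rangle-\langle a|Qq|a\rangle[m|\ell_m\varepsilon\bar K_m|m\rangle\Big\}.\end{aligned}\tag{3.15}$$

The function $w$ comes from the first term of (3.11) and is given in Eq. (A.3).

### 3.4 Graphs with one boson

Here the line has three vertices, which can occur in three orders.

For the vertex correction, $(V_1,V_2,V_3)=(\gamma^\mu,\varepsilon,\gamma_\mu)$. Applying (3.8) twice produces four terms. The one without a gluon sum is $-2\langle a|\ell'_0\varepsilon\ell_0Q|a\rangle/(\ell_0^2\ell_0'^2)$. It integrates to $v(\bar K_0^2){\cal T}$, with $v$ given in Eq. (A.2). After using (3.10) and subtracting the two-jet form factor, we have

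$$\begin{aligned}{\cal V}={}&[v(\bar K_0^2)-v(0)]\,{\cal T}-2\sum_m\int_qD_1\Big\{\frac{N'_m}{\ell_0^2}\langle a|\ell'_mk_m\bar K_m\ell_0\varepsilon\ell'_0|a\rangle\\&+\frac{N_m}{\ell_m'^2}\langle a|\ell'_m\varepsilon\ell_mk_m\bar K_mq|a\rangle-N'_m\langle a|\ell'_mk_m\bar K_mq|a\rangle\sum_{l<m}N_l[l|\ell_l\varepsilon\ell'_l|l\rangle\Big\}.\end{aligned}\tag{3.16}$$

The last term is a pentagon of rank four. Its rank is lowered to three by

$$N_l[l|\ell_l\varepsilon\ell'_l|l\rangle=\frac{2\varepsilon\cdot\ell_{l-1}}{\ell_{l-1}^2}-\frac{2\varepsilon\cdot\ell_l}{\ell_l^2}-N_l[l|\ell_l\varepsilon Q|l\rangle.\tag{3.17}$$

The other two orders are self-energy insertions. They are expressed through

$$\tau_k(p^2)=\int_0^1\frac{y^k\,dy}{M^2-yp^2-i0}.$$

For the order $(\gamma^\mu,\gamma_\mu,\varepsilon)$, amputation of the external leg removes the component $j=0$. Eqs. (3.8) and (3.10) leave $2\sum_m\int_qD_1N_m\langle a|\ell_m|m]\langle a|q|\xi_m]$, where

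$$|\xi_m]=K_m^{-1}\varepsilon\bar K_m|m\rangle-K_m|m\rangle\sum_{l>m}\frac{[l|K_l\varepsilon\bar K_l|l\rangle}{K_{l-1}^2K_l^2}.$$

We combine the two denominators in $N_m$ with a parameter $t$ and apply Eq. (A.4). Its $g^{\alpha\beta}$ term vanishes by the Fierz identity, so that

$${\cal S}_a=2\sum_m\langle a|K_m|m]\int_0^1dt\,\tau_2(K^2)\,\langle a|K|\xi_m],\qquad K=K_m-tk_m.\tag{3.18}$$

For the order $(\varepsilon,\gamma^\mu,\gamma_\mu)$, the loop acting on the wave function of $b$ gives the matched sequence

$$\begin{aligned}{\cal F}_j&=-2\int_qD_1\Big[\ell_j'^{-1}\bar K_j+\sum_{m>j}N'_m\ell'_mk_m\bar K_m\ell'_j\Big]\\&=2\sum_{m>j}\bar K_mk_m\bar K_m\int_0^1dt\,\big[\tau_1(\bar K^2)\bar K_j-\tau_2(\bar K^2)\bar K\big],\qquad\bar K=\bar K_m+tk_m.\end{aligned}\tag{3.19}$$

The second line is derived in the Appendix. Amputation now removes the component $j=n$. Since ${\cal F}_n=0$, Eq. (3.8) applies to the remaining components with $\ell_j=-\bar K_j$, and gives

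$${\cal S}_b=-\frac{\langle a|\varepsilon\bar K_0{\cal F}_0|a\rangle}{\bar K_0^2}-{\cal T}\sum_{m=1}^{n-1}\frac{[m|\bar K_m{\cal F}_m|m\rangle}{\bar K_{m-1}^2\bar K_m^2}.\tag{3.20}$$

We set ${\cal S}={\cal S}_a+{\cal S}_b$.

### 3.5 Renormalisation and checks

The algebra above is four-dimensional. It is justified by regulating the boson propagators with Pauli-Villars subtractions, which preserve chirality and colour gauge invariance.

Any other regulator that respects colour gauge invariance differs from this one by two local operators on the quark line. The first is the covariant kinetic term, which drops out of amputated graphs by the Dirac equation. The second is the quark coupling to $\gamma$ or $Z$, which multiplies ${\cal T}$ by the same constant for all $n$. The external wave-function factors, boson self-energies and lepton vertex corrections are also independent of $n$. All of these terms are therefore contained in the two-jet amplitude.

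The functions ${\cal V}$, ${\cal S}$, ${\cal W}$ and ${\cal B}_{A,B}$ are ultraviolet finite. For non-zero boson masses and generic momenta they are also infrared finite. Indeed, the only massless propagators separated by a null momentum are the pairs in $N_m$ and $N'_m$, and their numerators vanish when the loop momentum is collinear to $k_m$.

Two further checks hold for all $n$.

- *Current conservation.* For $\varepsilon\to Q=\ell_l-\ell'_l$, the sum over $l$ in (3.16) telescopes and ${\cal V}$ collapses to $\langle a|{\cal F}_0|a\rangle-{\cal S}_a$, with $|\xi_m]=\bar K_m|m\rangle$. At the same time ${\cal S}_b\to-\langle a|{\cal F}_0|a\rangle$. Hence ${\cal V}+{\cal S}=0$.
- *Soft bosons.* As $q\to0$, the coefficients of the three singular propagators in (3.13), (3.14) and (3.16) tend to $4p_a\cdot p_c\,{\cal T}$, $-4p_a\cdot p_d\,{\cal T}$ and $-4p_a\cdot p_b\,{\cal T}$. These are the eikonal factors that generate the known Sudakov logarithms [1].

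## 4. Results

### 4.1 The amplitude

Let $F(s)\langle a|\varepsilon|b]$ be the renormalised amplitude for $e^+e^-\to q\bar q$ through one loop, with its box graphs omitted. This standard quantity [15] carries all the dependence on the renormalisation scheme and on the top and Higgs masses. Let $q'$ be the isospin partner of $q$. Collecting the graphs of Sect. 3, we have for every $n$

$$\boxed{\begin{aligned}{\cal M}={}&F(s)\,{\cal T}+\frac1{16\pi^2}\Big\{\kappa_q\sum_{V=\gamma,Z}(g_q^V)^2\,[{\cal V}+{\cal S}](M_V)\\&+w_q\big[\kappa_{q'}{\cal V}+\kappa_q{\cal S}+(\kappa_q-\kappa_{q'}){\cal W}\big](M_W)+w_qw_e\,{\cal B}_X(M_W,M_W)\\&+\sum_{V,V'=\gamma,Z}g_q^Vg_q^{V'}g_e^Vg_e^{V'}\,[{\cal B}_A+{\cal B}_B](M_V,M_{V'})\Big\}.\end{aligned}}\tag{4.1}$$

Charge conservation selects $X=A$ for up-type and $X=B$ for down-type quarks.

The amplitude with negative-helicity gluons follows by CP. One exchanges angle and square brackets, $a\leftrightarrow b$ and $c\leftrightarrow d$, and reverses the order of the gluons. Widths are included through complex masses. Omitting the terms with a photon in the loop gives the infrared-finite weak correction.

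Each colour ordering contains ${\cal O}(n^2)$ integrals, with at most five propagators and rank at most three. They are standard Passarino-Veltman functions [16], and Eq. (A.1) gives them explicitly as parameter integrals.

### 4.2 A step in the thrust distribution

We now take $n=1$ and real masses, and use units in which $s=1$. In terms of the energy fractions $x_{a,b}=2p_{a,b}\cdot Q$, the Born distribution integrated over orientations is

$$\frac{d\sigma_0}{dx_adx_b}={\cal N}\sum\kappa_q^2\,\frac{x_a^2+x_b^2}{(1-x_a)(1-x_b)}.\tag{4.2}$$

The sum runs over flavours and chiralities, and ${\cal N}$ is a common normalisation. The term $x_a^2$ belongs to the positive-helicity gluon.

For $M=M_W$ or $M_Z$ and $s>4M^2$, define

$$\beta=\sqrt{1-4M^2},\qquad x_\pm=\tfrac12(1\pm\beta).$$

Both bosons in ${\cal W}$ and ${\cal B}_{A,B}$ can now be on shell. One of them can decay into $b$ and a backward-moving parton, which catches up with the other boson. This happens at $x_b=x_+$. The Appendix shows that the real part of the scalar triangle $C_0=\int_qD_1D_2/\ell_1^2$ jumps by

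$$\Delta\,{\rm Re}\,C_0=-\frac{2\pi^2}{x_+}\tag{4.3}$$

as $x_b$ increases through this value.

Write $Q=n_++n_-$, with null vectors $n_\pm$ and $p_b=x_+n_+$. At the singular point the boson next to $a$ has momentum $-q=x_-n_++x_+n_-$, and $\ell_1=x_-n_-$. The other propagators are off shell there. The singular part of the amplitude is therefore $C_0$ times the rest of the integrand, evaluated at this point.

Choose spinors for $n_\pm$ with $\langle+-\rangle=[-+]=1$, and define

$$e=\langle-|\gamma|+],\qquad \bar e=e^*,\qquad \hat n=n_+-n_-,\qquad e_L=x_-n_+-x_+n_-.$$

Expand $|a\rangle=\lambda_+|+\rangle+\lambda_-|-\rangle$. With $u=(1-x_a)/x_+$, momentum conservation gives

$$|\lambda_+|^2=x_-u,\qquad|\lambda_-|^2=1-u,\qquad r\equiv\frac{\langle+1\rangle}{\langle1-\rangle}=-\frac{\lambda_+^*}{x_-\lambda_-^*}.$$

The residue of (3.11) at $\ell_1^2=0$ is $x_+r\,e_1^\mu e^\nu$, where

$$e_1=x_-\lambda_-^2\,e-x_+\lambda_+^2\,\bar e+2\lambda_+\lambda_-\,e_L.$$

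In the same basis, ${\cal T}=\varepsilon\cdot(\lambda_-^2e-\lambda_+^2\bar e+2\lambda_+\lambda_-\hat n)$. Eq. (4.1) now gives

$${\cal M}_{\rm sing}=\frac{c_q\,C_0}{16\pi^2}\,x_+r\,{\cal A}(e_1,e),\qquad{\cal A}_{\mu\nu}=c_AL^A_{\mu\nu}+c_BL^B_{\mu\nu}-\kappa_W\Gamma_{\mu\nu}.\tag{4.4}$$

The couplings are:

- for $W$ pairs, $c_q=w_q$ and $\kappa_W=\kappa_q-\kappa_{q'}$, with $(c_A,c_B)=(w_e,0)$ for up-type and $(0,w_e)$ for down-type quarks;
- for $Z$ pairs, $c_q=(g_q^Z)^2$, $\kappa_W=0$ and $c_A=c_B=(g_e^Z)^2$.

We next average the interference with ${\cal T}$ over the beam direction. The component ${\cal A}(e,e)$ carries two units of angular momentum about the axis and drops out. For the others, let $z=\cos\theta$, where $\theta$ is the angle between $-p_d$ and $p_b$. Up to a common phase,

$$|d]=\cos\tfrac\theta2\,|+]+\sin\tfrac\theta2\,|-],\qquad \langle c|=\cos\tfrac\theta2\,\langle-|-\sin\tfrac\theta2\,\langle+|.$$

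Then $\varepsilon\cdot\hat n=\sin\theta$ and $\varepsilon\cdot e=1-z$. With $d_\pm=1+\beta^2\pm2\beta z$, the required contractions are:

| | $(\bar e,e)$ | $(e_L,e)$ |
|---|---|---|
| $L^A$ | $4\sin\theta\,(\beta-z)/d_-$ | $(1-z)(1-\beta^2-2\beta+2z)/d_-$ |
| $L^B$ | $-4\sin\theta\,(\beta+z)/d_+$ | $(1-z)[2(1+z)-(1-\beta)^2]/d_+$ |
| $\Gamma$ | $-2\beta\sin\theta$ | $\beta(1-z)$ |

The average replaces ${\cal A}(\bar e,e)$ by $a_T\,\varepsilon\cdot\hat n$ and ${\cal A}(e_L,e)$ by $a_L\,\varepsilon\cdot e$, where

$$\begin{aligned}a_T&=\tfrac34\int_{-1}^1dz\,\sin\theta\,{\cal A}(\bar e,e)=2\beta\kappa_W+(c_A-c_B)f_T,\\a_L&=\tfrac38\int_{-1}^1dz\,(1-z)\,{\cal A}(e_L,e)=-\beta\kappa_W-c_Af_++c_Bf_-.\end{aligned}\tag{4.5}$$

The integrals are elementary. With $L=\ln(x_+/x_-)$,

$$\begin{aligned}f_T&=\frac2\beta-\frac{3(1-\beta^2)}{2\beta}\Big[\frac{1+\beta^2}{2\beta^2}-\frac{(1-\beta^2)^2L}{4\beta^3}\Big],\\f_\pm&=\frac1\beta-\frac{3(1-\beta^2)(1\pm\beta)}{8\beta}\Big[\frac{(1\mp\beta)^4L}{4\beta^3}-\frac{1+\beta^2\mp4\beta}{2\beta^2}\Big].\end{aligned}\tag{4.6}$$

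At high energy $f_T\to2$, $f_\pm\to1$ and $\kappa_W\to c_B-c_A$, so $a_T$ and $a_L$ vanish. This is the familiar gauge cancellation in boson pair production. It checks the relative signs of ${\cal W}$, ${\cal B}_A$ and ${\cal B}_B$.

The beam average of $\varepsilon^\mu\varepsilon^{\nu*}$ is proportional to $Q^\mu Q^\nu-g^{\mu\nu}$. Using $e\cdot\bar e=-2$ and $\hat n^2=-1$, we obtain

$$\frac{\overline{x_+r\,{\cal A}(e_1,e)\,{\cal T}^*}}{\overline{|{\cal T}|^2}}=-\frac{x_+u}{x_a^2}\,\big[2(1-u)a_L-x_+x_-u\,a_T\big].\tag{4.7}$$

The propagator $1/\ell_0^2$ produces a similar singularity at $x_a=x_+$. With $p_a$ along $n_+$, its residue in (3.11) is proportional to $\bar e^\mu e^\nu$, which has no angular momentum about the axis. The Born term is then proportional to $\varepsilon\cdot\bar e$ and has one unit, so the interference averages to zero. By CP, the negative-helicity gluon gives the mirror image of these results, with its step at $x_a=x_+$.

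Combining (4.2), (4.3), (4.4) and (4.7), the Dalitz distribution jumps across $x_b=x_+$ by

$$\Delta\frac{d\sigma}{dx_adx_b}={\cal N}\sum\kappa_qc_q\,\frac{2(1-u)a_L-x_+x_-u\,a_T}{4x_+x_-},\tag{4.8}$$

and likewise with $a\leftrightarrow b$.

For three partons the thrust $T$ is the largest energy fraction. Suppose $\beta>1/3$. On the line $x_b=x_+$, the condition $T=x_b$ holds for $2x_-<x_a<x_+$. This interval has length $3x_+-2$, and $u$ averages to $1/2$ on it. Adding the two lines, the relative step at $T=(1+\beta)/2$ is

$$\boxed{\frac{\Delta(d\sigma/dT)}{d\sigma_0/dT}=\frac{3T-2}{4\,b(T)}\;\frac{\sum\kappa_qc_q\,[\,2a_L-T(1-T)\,a_T\,]}{\sum\kappa_q^2}.}\tag{4.9}$$

Here $b(T)/[T(1-T)]$ is the Born thrust coefficient [17]:

$$b(T)=2(3T^2-3T+2)\ln\frac{2T-1}{1-T}-3T(3T-2)(2-T).$$

A width $\Gamma_V$ shifts $x_+$ by $iM\Gamma_V/(\beta s)$. It turns the step into an arctangent of width $M\Gamma_V/(\beta s)$.

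As an illustration, we evaluate the $W$-pair step by hand at $\sqrt s=240$ GeV. We take the inputs of Ref. [3]: $M_Z=91.18$ GeV, $s_W^2=0.222478$ and $\alpha=1/127.7$. Then

$$\beta=0.7424,\quad f_T=1.631,\quad f_+=0.837,\quad f_-=0.958,\quad b=4.016,\quad c_q=0.221.$$

In units of $e^2/s_W^2$, and up to an irrelevant common sign in each row, the contributing channels are:

| channel | $\kappa_q$ | $a_T$ | $a_L$ |
|---|---|---|---|
| $e_L,\ u_L$ | $-0.2950$ | $0.0037$ | $-0.0124$ |
| $e_L,\ d_L$ | $0.2518$ | $-0.0037$ | $0.0729$ |
| $e_R,\ u_L$ | $-0.0307$ | $0.0557$ | $-0.0279$ |
| $e_R,\ d_L$ | $-0.0682$ | $-0.0557$ | $0.0279$ |

Including the right-handed quarks, $\sum\kappa_q^2=0.2143$ per generation. The step lies at $T=0.871$ and has a width of about $0.004$. Its height is $+0.17\%$ for a $u,d,s,c$ sample and $+0.35\%$ for down-type quarks alone. The gauge cancellation keeps it small, consistent with the nearly flat weak corrections reported in Ref. [3].

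## 5. Conclusions

We have extended the one-loop EW amplitude for three-jet production to an arbitrary number of like-helicity gluons, keeping the boson masses exact. The result, Eq. (4.1), requires nothing beyond the types of integral met for a single gluon. By crossing, it also describes lepton pair production with jets at hadron colliders.

For three jets, the formula shows that the weak correction has a narrow step in the thrust distribution for each open boson-pair channel. At 240 GeV the $W$-pair step lies inside the range used to fit $\alpha_{\rm S}$, and it is of per-mille size. Any exact one-loop calculation contains this feature implicitly, and Eq. (4.9) gives an analytic test of such calculations.

Our checks are analytic, and we have made no numerical comparison with existing codes. Eq. (4.9) refers to the $q\bar qg$ final state. The four-quark interference of the same order is a separate contribution and may have structure at the same value of $T$. Complete cross sections for four or more jets need, in addition, the mixed gluon helicities, the colour-trace terms and the multi-quark channels.

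## Appendix

**The gluon current.** Regard $X^\mu_{ij}=\ell_i^\mu\delta_{ij}+J^\mu_{ij}$ as a matrix-valued covariant momentum. Put $K_{ij}=K_j-K_i$ and note that $\phi_{il}\phi_{lj}=\phi_{ij}\Delta_l$. For any spinor $\lambda$ and $i<j$,

$$\langle\lambda|XX|\lambda\rangle_{ij}=\phi_{ij}\langle a\lambda\rangle^2\Big[K_{ij}^2+\sum_{i<l<j}\Delta_l\langle a|K_{il}K_{lj}|a\rangle\Big].$$

Since $\sum_{l=m}^{m'-1}\Delta_l=\langle mm'\rangle/(\langle ma\rangle\langle am'\rangle)$, the sum equals $-\sum_{m<m'}2k_m\cdot k_{m'}=-K_{ij}^2$. The bracket vanishes, so $[X_\mu,X_\nu]$ is self-dual and $J$ solves the Yang-Mills equations. It also obeys $K_{ij}\cdot J_{ij}=0$ and reduces to the polarisation vector divided by $\sqrt2$ for one gluon. This identifies it as the required current.

**Loop integrals.** For denominators $(q+r_i)^2-m_i^2$, set

$$\bar q=-\sum_i\alpha_ir_i,\qquad\Delta=\sum_i\alpha_im_i^2-\sum_{i<j}\alpha_i\alpha_j(r_i-r_j)^2-i0.$$

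For $N=4,5$ denominators and a numerator $R$ of rank at most three, the integral is

$$(-1)^N\int d^N\!\alpha\;\delta\Big(1-\sum_i\alpha_i\Big)\Big[\frac{(N-3)!\,R(\bar q)}{\Delta^{N-2}}-\frac{(N-4)!\,\Box R(\bar q)}{4\Delta^{N-3}}\Big].\tag{A.1}$$

For $N=3$ and rank two, the bracket is $R(\bar q)/\Delta+\frac14\Box R\,\ln\Delta$, up to a constant that cancels in (3.15) and (3.16).

In both of our triangles $\Box R=8{\cal T}$, and $R(\bar q)$ is proportional to ${\cal T}$. With $\alpha,\alpha'\ge0$ and $\alpha''=1-\alpha-\alpha'\ge0$, we find

$$v(p^2)=2\int d\alpha\,d\alpha'\Big[\frac{(1-\alpha')\,[(1-\alpha)s-\alpha''p^2]}{\Delta_v}-\ln\Delta_v\Big],\tag{A.2}$$

$$w(p^2)=-2\int d\alpha\,d\alpha'\Big[\frac{(1-\alpha'')(s-p^2)}{\Delta_w}+\ln\Delta_w\Big],\tag{A.3}$$

where

$$\Delta_v=\alpha''M^2-\alpha\alpha's-\alpha'\alpha''p^2,\qquad\Delta_w=(1-\alpha'')M^2-\alpha\alpha's-\alpha'\alpha''p^2.$$

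The self-energy terms require

$$\begin{aligned}\int_qD_1\frac{(q+p)^\alpha(q+p')^\beta}{[(q+p)^2]^2}&=p^\alpha(\tau_2\,p-\tau_1\,p')^\beta+\tfrac12g^{\alpha\beta}\sigma_1(p^2),\\\int_qD_1\frac{(q+p)^\alpha}{(q+p)^2}&=p^\alpha\sigma_0(p^2).\end{aligned}\tag{A.4}$$

With regulator mass $\Lambda$,

$$\{\sigma_0,\sigma_1\}=-\int_0^1dy\,\{1-y,\,y\}\ln\frac{M^2-yp^2}{\Lambda^2},\qquad\frac{d(p^2\sigma_0)}{dp^2}=\sigma_1.$$

In (3.19), the first term gives $2\bar K_j^2\sigma_0(\bar K_j^2)$. Because $d\bar K^2/dt=2k_m\cdot\bar K_m$, the $g^{\alpha\beta}$ terms add up to $-2\int_0^{\bar K_j^2}dp^2\,\sigma_1(p^2)$. These two contributions cancel, leaving the second line of (3.19).

**The triangle singularity.** For $s=1$ and $x=x_b$, one parameter integration gives

$$C_0=\frac1x\int_0^1\frac{d\alpha}{\alpha-\alpha_*}\Big\{\ln\big[M^2-\alpha(1-\alpha)-i0\big]-\ln\big[\alpha M^2-\alpha(1-\alpha)(1-x)-i0\big]\Big\},$$

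where $\alpha_*=M^2/x$. The first logarithm is singular at $\alpha=x_-$ and the second at $\alpha_0=1-M^2/(1-x)$. Both points meet $\alpha_*$ when $x=x_+$. Just above this value $\alpha_0<\alpha_*<x_-$, and just below it the order is reversed.

Up to terms continuous in the parameters,

$${\rm P}\!\int d\alpha\,\frac{\ln|\alpha-\alpha_1|}{\alpha-\alpha_*}=\frac{\pi^2}2\,{\rm sgn}(\alpha_*-\alpha_1).$$

Applying this to the two logarithms gives ${\rm Re}\,C_0=-(\pi^2/x_+)\,{\rm sgn}(x-x_+)$ plus continuous terms, which is Eq. (4.3).

## References

[1] P. Ciafaloni and D. Comelli, Phys. Lett. B446 (1999) 278; A. Denner and S. Pozzorini, Eur. Phys. J. C18 (2001) 461.

[2] D. Forde and D.A. Kosower, hep-ph/0509358; C.F. Berger, Z. Bern, L.J. Dixon, D. Forde and D.A. Kosower, hep-ph/0607014.

[3] C.M. Carloni-Calame, S. Moretti, F. Piccinini and D.A. Ross, JHEP 03 (2009) 047, arXiv:0804.3771.

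[4] E. Maina, S. Moretti and D.A. Ross, JHEP 04 (2003) 056.

[5] A. Denner, S. Dittmaier, T. Gehrmann and C. Kurz, arXiv:0906.0372; arXiv:1003.0986.

[6] A. Denner, L. Hofer, A. Scharf and S. Uccirati, arXiv:1411.0916; S. Kallweit et al., arXiv:1412.5157; arXiv:1511.08692.

[7] J.H. Kühn, A. Kulesza, S. Pozzorini and M. Schulze, hep-ph/0507178.

[8] J.M. Lindert and L. Mai, arXiv:2604.14320.

[9] F.A. Berends and W.T. Giele, Nucl. Phys. B306 (1988) 759.

[10] F.A. Berends, W.T. Giele and H. Kuijf, Nucl. Phys. B321 (1989) 39.

[11] L.S. Brown, R.D. Carlitz, D.B. Creamer and C. Lee, Phys. Rev. D17 (1978) 1583.

[12] G. Mahlon, hep-ph/9312276; see also G. Mahlon and T.-M. Yan, hep-ph/9210213.

[13] S. Coleman and R.E. Norton, Nuovo Cim. 38 (1965) 438.

[14] G. Passarino, arXiv:1807.00503.

[15] M. Böhm, H. Spiesberger and W. Hollik, Fortsch. Phys. 34 (1986) 687.

[16] G. Passarino and M. Veltman, Nucl. Phys. B160 (1979) 151; A. Denner and S. Dittmaier, Nucl. Phys. B658 (2003) 175.

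[17] A. De Rújula, J. Ellis, E.G. Floratos and M.K. Gaillard, Nucl. Phys. B138 (1978) 387.
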